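\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\def \N {\mathbb N}
\def \R {\mathbb R}
\def \E {\mathbb E}
\def \X {\mathcal X}
\def \I {\mathcal I}
\def \En {\mathcal E}
\def \ep {\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A pointwise ergodic theorem for two flows]{A short proof of a pointwise ergodic theorem for two non-commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Shao and Xiao proved that the averages
\[
\frac1M\int_0^M f_1(T^tx)f_2(T^{at}x)g(S^{Q(t)}x)\,dt
\]
converge almost everywhere for any two measurable flows, any bounded $f_1,f_2,g$, any real $a$ and any real polynomial $Q$ of degree at least two. We give a short proof of this theorem, including the formula for the limit and the version with fractional powers. The only ergodic theorems used are the classical ones for one function. An integration by parts removes the polynomial factor. For the remaining bilinear average, the earlier proof quotes Krause's extension of Bourgain's double recurrence theorem. We treat it directly, by means of a monotone energy.
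\end{abstract}

\maketitle

\section{Introduction}

By a {\bf measurable flow} on a Lebesgue probability space $(X,\X,\mu)$ we mean a one-parameter group $T=(T^t)_{t\in\R}$ of measure preserving transformations for which $(t,x)\mapsto T^tx$ is measurable. We write $\I(T)$ for the $\sigma$-algebra of sets that are invariant modulo $\mu$ under every $T^t$. Different flows are never assumed to commute.

\subsection{Double recurrence and its continuous-time analogue}

In 1990, Bourgain \cite{B90} showed that $\frac1N\sum_{n<N}f_1(T^{a_1n}x)f_2(T^{a_2n}x)$ converges almost everywhere when $a_1,a_2$ are integers and $f_1,f_2$ are bounded. Bergelson, Leibman and Moreira \cite{BLM} transferred this to flows. Time-frequency proofs and variational refinements appear in \cite{D07,DOP,BD}. In 2025, Krause \cite{K} extended Bourgain's method to the iterates $\lfloor an\rfloor$ with $a$ real. From Krause's theorem, Huang, Shao and Xiao \cite{HSX} deduced the following statement.

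\begin{thm}\label{DR}
Let $T$ be a measurable flow on $(X,\X,\mu)$, $a\in\R$ and $f_1,f_2\in L^\infty(\mu)$. Then
\[
L(f_1,f_2)(x)=\lim_{M\to\infty}\frac1M\int_0^Mf_1(T^tx)f_2(T^{at}x)\,dt
\]
exists for $\mu$-a.e. $x\in X$.
\end{thm}

We do not quote this theorem. It is proved from scratch in Section \ref{sec-DR}.

\subsection{Averages for flows that need not commute}

Christ, Durcik, Kova\v{c} and Roos \cite{CDKR} obtained almost everywhere convergence of $\frac1M\int_0^Mf(T^tx)g(S^{t^2}x)\,dt$ for commuting flows. Frantzikinakis \cite[Theorem 1.11]{F} removed the commutativity, and allowed any number of factors with separated rates of growth. The theorem of Huang, Shao and Xiao goes further by allowing two factors that move at comparable speeds.

\subsection{Main results}

The two statements below are Theorems A and B of \cite{HSX}.

\medskip
\noindent{\bf Theorem A.} {\em Let $T,S$ be measurable flows on $(X,\X,\mu)$, let $a\in\R$, and let $Q\in\R[t]$ have degree at least $2$. For all $f_1,f_2,g\in L^\infty(\mu)$, the averages
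\[
\frac1M\int_0^Mf_1(T^tx)f_2(T^{at}x)g(S^{Q(t)}x)\,dt
\]
converge for $\mu$-a.e. $x\in X$ as $M\to\infty$.}
\medskip

This is the case $\alpha=\beta=1$ of the next theorem.

\medskip
\noindent{\bf Theorem B.} {\em Let $T,S$ be measurable flows on $(X,\X,\mu)$, let $a\in\R$, let $Q\in\R[t]$ be non-constant, and let $0<\alpha<\beta\deg Q$. For all $f_1,f_2,g\in L^\infty(\mu)$ and $\mu$-a.e. $x\in X$,
\begin{multline}\label{main}
\lim_{M\to\infty}\frac1M\int_0^Mf_1(T^{t^\alpha}x)f_2(T^{at^\alpha}x)g(S^{Q(t^\beta)}x)\,dt\\
=\E_\mu(g|\I(S))(x)\,L(f_1,f_2)(x).
\end{multline}}

\begin{rem}
In \cite{HSX} it is assumed that $\deg Q\ge2$ and $0<\alpha\le\beta$, which implies our hypothesis. Formula \eqref{main} can fail when $\alpha=\beta\deg Q$. Take $\alpha=\beta=1$, $Q(t)=t$, let $S=T$ be the translation flow on $\R/\mathbb Z$, and let $f_1(x)=e^{2\pi ix}$, $f_2=1$, $g=\overline{f_1}$. The multi-parameter variants in \cite[Theorems C and D]{HSX} are not discussed here.
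\end{rem}

\subsection{An overview of the proof}

The proof in \cite{HSX} passes to topological models \cite{V} and discretizes time. It then applies the maximal inequality of \cite{KLMP}, Bourgain's polynomial ergodic theorem \cite{B89} and Krause's theorem, and it identifies the limit by martingale convergence. None of these tools is used below. Our proof has two independent parts.

The first part reduces Theorem B to Theorem \ref{DR} in about a page. Up to small errors, $f_1$ and $f_2$ are Lipschitz along orbits, and $g-\E_\mu(g|\I(S))$ has a bounded primitive along orbits. For such functions, one integration by parts shows that the average tends to zero. The closest earlier argument is that of Frantzikinakis \cite[Section 7]{F}. From it we take the idea of combining Birkhoff's theorem with a change of variables to make the fastest factor a coboundary (see also \cite{CDKR}).

The second part proves Theorem \ref{DR}. We attach a bounded energy to $f_1,f_2$ and a test function. It decreases with the scale, and its rate of decrease measures how far the three functions are from oscillating locally with a common frequency. The same quantity bounds the rate of change of smooth bilinear averages. Counting upcrossings finishes the proof.

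The plan of the second part is not ours. We recall it from OpenAI's work on the triangular Hilbert transform \cite{O1,O2}: use a cubic energy under the heat flow, correct it by the energies of the single functions, work with third derivatives of Gaussians, and pay for each change of a rescaled test function by a jump in energy. The energies there are matrix traces. Our contribution is a scalar energy, built from the windowed Fourier transform, for which the Gaussian Poincar\'e inequality takes the place of trace inequalities. The integration by parts behind its monotonicity is related to Carlen's identity \cite{C}, and Gaussian telescoping was applied to ergodic averages earlier in \cite{DKST}. No result of these papers is used.

\subsection*{Organization of the paper}
Section \ref{sec-pre} lists the classical facts that we need. Section \ref{sec-B} derives Theorem B from Theorem \ref{DR}, which is proved in Section \ref{sec-DR}. Section \ref{sec-q} contains a question.

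\section{Preliminaries}\label{sec-pre}

\subsection{Notations}
\begin{itemize}
\item By multilinearity, we take all functions in the theorems to be real, everywhere defined and bounded by $1$. By Fubini's theorem, the choice of representatives affects our averages only for a null set of $x$.
\item For a flow $T$ and $r>0$, we put $f^{T,r}(x)=\frac1r\int_0^rf(T^tx)\,dt$.
\item For $s>0$, we put $\gamma_s(t)=(2\pi s)^{-1/2}e^{-t^2/2s}$ and $\gamma=\gamma_1$. The norm of $L^2(\R,\gamma_s(p)\,dp)$ is written $\norm{\cdot}_{(s)}$.
\end{itemize}

\subsection{Ergodic theorems for one function}

We use Birkhoff's theorem for flows and Wiener's local ergodic theorem, in the following form.

\begin{thm}[{\cite[Section 1.2]{Kr}}]\label{Birk}
Let $T$ be a measurable flow and $f\in L^\infty(\mu)$. Then $f^{T,r}\to\E_\mu(f|\I(T))$ as $r\to\infty$, and $f^{T,r}\to f$ as $r\to0$, almost everywhere and in $L^1(\mu)$.
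\end{thm}

\subsection{Facts about Gaussians}

We have $\partial_s\gamma_s=\frac12\gamma_s''$ and $\gamma_s*\gamma_s=\gamma_{2s}$. If $b\in L^\infty(\R)$, then $b*\gamma_s$ is bounded and real analytic, and it vanishes identically only when $b=0$ almost everywhere. Finally, the Gaussian Poincar\'e inequality \cite[Section 4.1]{BGL} says that
\begin{equation}\label{Poin}
\Big\Vert W-\int W\gamma_s\Big\Vert_{(s)}^2\le s\norm{W'}_{(s)}^2
\end{equation}
for every $C^1$ function $W:\R\to\mathbb C$ with $W$ and $W'$ bounded.

\section{Proof of Theorem B}\label{sec-B}

\subsection{A lemma}

Part (1) below is a change of variables of the same kind as \cite[Lemma 7.2]{F}.

\begin{lemma}\label{parts}
Let $\phi(t)=P(t^\beta)$, where $\beta>0$ and $P\in\R[t]$ is non-constant with positive leading coefficient. Put $\kappa=\beta\deg P$. Let $b:\R\to\R$ be bounded and measurable, and let $B(u)=\int_0^ub$.
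\begin{enumerate}
\item If $B(u)/u\to\ell$ as $u\to+\infty$, then $\frac1M\int_0^Mb(\phi(t))\,dt\to\ell$.
\item If $B$ is bounded, $v$ is bounded and Lipschitz, and $0<\alpha<\kappa$, then $\frac1M\int_0^Mv(t^\alpha)b(\phi(t))\,dt\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_0\ge1$ with $\phi'>0$ on $[t_0,\infty)$. On this half-line,
\[
\phi=O(t^\kappa),\qquad 1/\phi'=O(t^{1-\kappa}),\qquad (1/\phi')'=O(t^{-\kappa}).
\]
For any locally Lipschitz $w$,
\[
\int_{t_0}^Mw\,b(\phi)\,dt=\Big[\frac{w\,B(\phi)}{\phi'}\Big]_{t_0}^M-\int_{t_0}^MB(\phi)\Big(\frac w{\phi'}\Big)'dt .
\]
For (1), subtract $\ell$ from $b$, so that $B(\phi(t))=o(t^\kappa)$, and take $w=1$. For (2), take $w(t)=v(t^\alpha)$, so that $(w/\phi')'=O(t^{\alpha-\kappa})$. In both cases the boundary term is $o(M)$ and the last integrand is $o(1)$.
\end{proof}

\subsection{Removing the polynomial factor}

\begin{prop}\label{dec}
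Let $T_1,\dots,T_d,S$ be measurable flows on $(X,\X,\mu)$, and let $Q,\alpha,\beta$ be as in Theorem B. Let $f_1,\dots,f_d,g\in L^\infty(\mu)$ with $\E_\mu(g|\I(S))=0$. Then for $\mu$-a.e. $x\in X$,
\begin{equation}\label{zero}
\lim_{M\to\infty}\frac1M\int_0^Mg(S^{Q(t^\beta)}x)\prod_{j=1}^df_j(T_j^{t^\alpha}x)\,dt=0.
\end{equation}
\end{prop}

\begin{proof}
After reversing the flow $S$ if necessary, we may assume that $Q$ has positive leading coefficient. Fix $r>0$, and put
\[
\tilde f_j=f_j^{T_j,1/r},\qquad \tilde g=g-g^{S,r}.
\]

\noindent{\bf Step I. The functions $\tilde f_j$ and $\tilde g$ satisfy \eqref{zero}.}

Fix $x$. The function $v(t)=\prod_j\tilde f_j(T_j^tx)$ is bounded and Lipschitz. The function $G(u)=\int_0^ug(S^tx)\,dt$ is $1$-Lipschitz, so
\[
\Big|\int_0^u\tilde g(S^tx)\,dt\Big|=\Big|\frac1r\int_0^r\big(G(u)-G(u+t)+G(t)\big)\,dt\Big|\le r.
\]
Now Lemma \ref{parts}(2) applies with $b(t)=\tilde g(S^tx)$.

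\smallskip
\noindent{\bf Step II. Approximation.}

Let $U$ be a measurable flow, $h\in L^\infty(\mu)$, and $\phi$ as in Lemma \ref{parts}. By Theorem \ref{Birk} and Lemma \ref{parts}(1), the averages $\frac1M\int_0^M|h|(U^{\phi(t)}x)\,dt$ converge almost everywhere to $\E_\mu(|h|\,|\,\I(U))$, whose integral is $\norm h_1$.

Passing from $f_j,g$ to $\tilde f_j,\tilde g$ changes the integrand in \eqref{zero} by at most
\[
|g^{S,r}|(S^{Q(t^\beta)}x)+\sum_j|f_j-\tilde f_j|(T_j^{t^\alpha}x).
\]
So the upper limit of the absolute value of the averages in \eqref{zero} has integral at most
\[
\norm{g^{S,r}}_1+\sum_j\big\Vert f_j-f_j^{T_j,1/r}\big\Vert_1 .
\]
By Theorem \ref{Birk}, this tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\bar g=\E_\mu(g|\I(S))$. Apply Proposition \ref{dec} with $T_1^t=T^t$ and $T_2^t=T^{at}$. It shows that $g-\bar g$ contributes $0$ to the left side of \eqref{main}. By Fubini's theorem, for almost every $x$ we have $\bar g(S^{Q(t^\beta)}x)=\bar g(x)$ for almost every $t>0$. Hence $\bar g$ contributes
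\[
\bar g(x)\lim_{M\to\infty}\frac1M\int_0^Mf_1(T^{t^\alpha}x)f_2(T^{at^\alpha}x)\,dt .
\]
By Theorem \ref{DR} and Lemma \ref{parts}(1), this limit exists and equals $L(f_1,f_2)(x)$ almost everywhere. \hfill$\square$

\section{Proof of Theorem \ref{DR}}\label{sec-DR}

For $a\in\{0,1\}$ the statement is Birkhoff's theorem. Assume that $a\notin\{0,1\}$, and put
\[
(\lambda_1,\lambda_2,\lambda_3)=(-a,\,1,\,a-1).
\]
These numbers are non-zero and their sum is $0$. Constants $C$ may depend on $a$, and on other parameters shown as subscripts. For $\Phi\in L^1(\R)$, let
\[
A_M^\Phi(x)=\int_\R f_1(T^{Mt}x)f_2(T^{aMt}x)\Phi(t)\,dt .
\]
The averages in Theorem \ref{DR} correspond to $\Phi=1_{[0,1]}$.

\subsection{The energy}

Let $f_3:X\to[-1,1]$ be a measurable test function. For $x\in X$, $\omega\in\R$, $s>0$ and $j=1,2,3$, put
\[
u_j(t)=f_j(T^{t/\lambda_j}x),\qquad V_j(p)=\int_\R u_j(t)e^{-i\omega t}\gamma_s(t-p)\,dt .
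\]
A prime on $V_j$ denotes differentiation in $p$. Define the following functions of $(x,\omega,s)$:
\[
H_j=\norm{V_j}_{(s)}^2,\qquad N_j=\Vert V_j'\Vert_{(s)}^2,\qquad J_j=\operatorname{Im}\int\overline{V_j}\,V_j'\,\gamma_s\,dp .
\]
For non-empty $I\subset\{1,2,3\}$, let $H_I,N_I,J_I$ be their sums over $j\in I$, and let
\begin{equation}\label{R}
R_I=\min_{\theta\in\R}\sum_{j\in I}\Vert V_j'-i\theta V_j\Vert_{(s)}^2=N_I-\frac{J_I^2}{H_I}.
\end{equation}
(If $H_I=0$, then $R_I=0$.) We omit the subscript when $I=\{1,2,3\}$.

With $d\nu_s=\sqrt s\,d\mu(x)\,d\omega$ and $c_0=3\max_j\lambda_j^2/\min_j\lambda_j^2$, define
\[
E_I(s)=\int H_I^{3/2}\,d\nu_s,\qquad \En(s,f_3)=E(s)+c_0\sum_{j=1}^3E_{\{j\}}(s).
\]
Clearly $H_j\le1$, and Plancherel's theorem gives, for every $x$,
\begin{equation}\label{Planch}
\sqrt s\int_\R H_j\,d\omega\le\sqrt\pi\,\sup|f_j|^2.
\end{equation}
Therefore $0\le\En\le C$.

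\subsection{Two lemmas}

\begin{lemma}\label{energy}
The energy has the following properties.
\begin{enumerate}
\item For $0<s_0<s_1$,
\[
\int_{s_0}^{s_1}\!\!\int H^{1/2}R\,d\nu_s\,ds\le2\big(\En(s_0,f_3)-\En(s_1,f_3)\big).
\]
\item If $|f_3|,|\tilde f_3|\le\ep\le1$, then for all $s>0$,
\[
|\En(s,f_3)-\En(s,\tilde f_3)|\le C\ep\Vert f_3-\tilde f_3\Vert_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $V=V_j$ and $q=|V|^2$. From the definition of $V$,
\[
\partial_sV=\tfrac12V'',\qquad \partial_\omega V=-i(pV+sV').
\]
Together with $\operatorname{Re}(\overline VV'')=\frac12q''-|V'|^2$, these give
\begin{gather*}
\partial_sq=\tfrac12q''-|V'|^2,\qquad \partial_\omega q=2s\operatorname{Im}(\overline VV'),\\
\partial_\omega^2q=2s\big(s|V'|^2-q-s\operatorname{Re}(\overline VV'')\big)=4s^2|V'|^2-2sq-s^2q''.
\end{gather*}

Let $DF(x)=\frac d{dt}F(T^tx)|_{t=0}$. Replacing $x$ by $T^{y/\lambda_j}x$ turns $V(p)$ into $e^{i\omega y}V(p+y)$. Thus $\int q''\gamma_s\,dp=\lambda_j^{-2}D^2H_j$. Integrate the three formulas above against $\gamma_s$, remembering that $\partial_s\gamma_s=\frac12\gamma_s''$. We get
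\begin{equation}\label{three}
\begin{gathered}
\partial_sH_j=\lambda_j^{-2}D^2H_j-N_j,\qquad \partial_\omega H_j=2sJ_j,\\
\partial_\omega^2H_j=4s^2N_j-2sH_j-s^2\lambda_j^{-2}D^2H_j,
\end{gathered}
\end{equation}
and hence
\begin{equation}\label{key}
3\partial_sH_j+\frac{H_j}s=-N_j-\frac{\partial_\omega^2H_j}{2s^2}+\frac52\lambda_j^{-2}D^2H_j .
\end{equation}

Now $2E_I'(s)=\int H_I^{1/2}(3\partial_sH_I+H_I/s)\,d\nu_s$. Insert \eqref{key}, and integrate by parts in $\omega$ and along the flow (this is justified below). Since
\[
-\frac1{2s^2}\int H_I^{1/2}\partial_\omega^2H_I\,d\nu_s=\int H_I^{-1/2}J_I^2\,d\nu_s,
\]
formula \eqref{R} gives
\begin{equation}\label{diss}
2E_I'(s)=-\int H_I^{1/2}R_I\,d\nu_s-\frac54\int H_I^{-1/2}DH_I\sum_{j\in I}\lambda_j^{-2}DH_j\,d\nu_s .
\end{equation}
Put $G_j=\frac54\int H_j^{-1/2}(DH_j)^2\,d\nu_s$. For $I=\{j\}$, \eqref{diss} gives $2E_{\{j\}}'\le-\lambda_j^{-2}G_j$. For $I=\{1,2,3\}$, the Cauchy--Schwarz inequality and $H\ge H_j$ give
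\[
2E'\le-\int H^{1/2}R\,d\nu_s+\frac3{\min_j\lambda_j^2}\sum_jG_j .
\]
By the choice of $c_0$, it follows that $2\partial_s\En\le-\int H^{1/2}R\,d\nu_s$. Integrating in $s$ proves (1).

It remains to justify \eqref{diss}. As a function of $\omega$, each $p$-derivative of $V_j$ is the Fourier transform of $u_j$ times a derivative of $\gamma_s(\cdot-p)$. So it is bounded in $L^2(d\omega)\cap L^\infty(d\omega)$, uniformly in $x,p$ and locally uniformly in $s$. Hence $H_j$, $DH_j$ and all terms in \eqref{three} are bounded and $\nu_s$-integrable, locally uniformly in $s$. The terms containing $H_I^{-1/2}$ are integrable too, because $J_I^2\le H_IN_I$ and $(DH_j)^2\le4\lambda_j^2H_jN_j$.

Next, $H_I$ vanishes only if $u_j=0$ almost everywhere for all $j\in I$. This is a flow-invariant condition on $x$ alone, and we omit such $x$ from the integrals. For the other $x$, the function $H_I^{1/2}$ is smooth in $\omega$, in $s$ and along the orbit. Finally, the invariance of $\mu$ gives $\int DF\,d\nu_s=0$ when $F$ and $DF$ are integrable, and we apply this to $F=H_I^{1/2}DH_j$. So $E_I$ is locally absolutely continuous and \eqref{diss} holds.

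(2) Mark the objects built from $\tilde f_3$ with a tilde. For every $I$,
\[
|H_I^{3/2}-\tilde H_I^{3/2}|\le\tfrac32(H+\tilde H)^{1/2}\big(H_3^{1/2}+\tilde H_3^{1/2}\big)\Vert V_3-\tilde V_3\Vert_{(s)}.
\]
We have $\norm{\gamma_s(t-\cdot)}_{(s)}=C\gamma_{3s}(t)$ with an absolute constant $C$. So Minkowski's inequality gives
\[
\Vert V_3-\tilde V_3\Vert_{(s)}\le C\int_\R|f_3-\tilde f_3|(T^{t/\lambda_3}x)\gamma_{3s}(t)\,dt .
\]
The right side does not depend on $\omega$, and its integral over $X$ is $C\Vert f_3-\tilde f_3\Vert_1$. By \eqref{Planch} and the Cauchy--Schwarz inequality, the integral of the other factors against $\sqrt s\,d\omega$ is at most $C\ep$ for every $x$.
\end{proof}

\begin{lemma}\label{scale}
There is $\sigma=\sigma(a)>0$ such that for all $n\ge3$ and $s>0$,
\[
\Big|\int_Xf_3\,A^{\gamma^{(n)}}_{\sqrt{\sigma s}}\,d\mu\Big|\le C_n\,s\int H^{1/2}R\,d\nu_s .
\]
\end{lemma}

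\begin{proof}
On $\R^3$, let $\Gamma_s({\bf p})=\gamma_s(p_1)\gamma_s(p_2)\gamma_s(p_3)$ and
\[
\Pi=(\partial_1-\partial_2)^{n-2}(\partial_2-\partial_3)(\partial_3-\partial_1).
\]
Consider the trilinear form
\[
\Lambda(W_1,W_2,W_3)=s^{n/2}\int_{\R^3}W_1(p_1)W_2(p_2)W_3(p_3)\,\Pi\Gamma_s({\bf p})\,d{\bf p}.
\]
We first bound $\Lambda(V_1,V_2,V_3)$, and then compute its integral.

The function $s^{n/2}\Pi\Gamma_s/\Gamma_s$ is a fixed polynomial in ${\bf p}/\sqrt s$. Hence $|\Lambda(W_1,W_2,W_3)|\le C_n\prod_j\norm{W_j}_{(s)}$. Moreover, $\Lambda$ vanishes whenever two of its arguments equal $e_\theta(p)=e^{i\theta p}$ with the same $\theta$, because $\partial_j-\partial_k$ annihilates $e^{i\theta(p_j+p_k)}$.

Fix $x,\omega$, and let $\theta$ attain the minimum that defines $R$. Decompose $V_j=b_je_\theta+W_j$ orthogonally in $L^2(\gamma_s)$. Then $|b_j|$ and $\norm{W_j}_{(s)}$ are at most $H^{1/2}$. Also $\norm{W_j}_{(s)}^2\le sR$, by \eqref{Poin} applied to $e_{-\theta}V_j$. When $\Lambda(V_1,V_2,V_3)$ is expanded, only the terms with at least two $W_j$ survive. Therefore
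\begin{equation}\label{upper}
|\Lambda(V_1,V_2,V_3)|\le C_n\,s\,H^{1/2}R .
\end{equation}

Let $\mathcal P$ be the plane $t_1+t_2+t_3=0$, with the measure $d{\bf t}=dt_1\,dt_2$. Fourier inversion gives
\[
\int_\R\prod_jV_j(p_j)\,d\omega=2\pi\int_{\mathcal P}\prod_ju_j(t_j)\,\Gamma_s({\bf t}-{\bf p})\,d{\bf t}.
\]
Put $\tau({\bf t})=t_1/\lambda_1-t_3/\lambda_3$. On $\mathcal P$ we have $t_2/\lambda_2-t_3/\lambda_3=a\tau({\bf t})$. By the invariance of $\mu$, it follows that $\int_X\prod_ju_j(t_j)\,d\mu=\rho(\tau({\bf t}))$, where
\[
\rho(y)=\int_Xf_1(T^yx)f_2(T^{ay}x)f_3(x)\,d\mu(x).
\]
Since $\Gamma_s*\Pi\Gamma_s=\Pi\Gamma_{2s}$, Fubini's theorem yields
\[
\int\Lambda(V_1,V_2,V_3)\,d\nu_s=2\pi s^{(n+1)/2}\int_{\mathcal P}\rho(\tau({\bf t}))\,\Pi\Gamma_{2s}({\bf t})\,d{\bf t}.
\]

The image of the Gaussian measure $\Gamma_{2s}\,d{\bf t}$ on $\mathcal P$ under $\tau$ is $cs^{-1/2}\gamma_{\sigma s}(y)\,dy$, with $c,\sigma>0$ depending only on $a$. The derivatives $\partial_1-\partial_2$, $\partial_2-\partial_3$ and $\partial_3-\partial_1$ are tangent to $\mathcal P$. Under $\tau$ they become $d/dy$ multiplied by $1/\lambda_1$, $1/\lambda_3$ and $\lambda_2/(\lambda_1\lambda_3)$ respectively, and none of these numbers is zero. So there are non-zero constants $c_n,c_n'$, depending only on $a$ and $n$, such that
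\[
\int\Lambda(V_1,V_2,V_3)\,d\nu_s=c_ns^{n/2}\int_\R\rho\,\gamma_{\sigma s}^{(n)}\,dy=c_n'\int_Xf_3\,A^{\gamma^{(n)}}_{\sqrt{\sigma s}}\,d\mu .
\]
Together with \eqref{upper}, this proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}

Let $\mathcal F=\{\gamma-\frac12\gamma''\}\cup\{\gamma^{(n)}:n\ge3\}$. In the first two steps we fix $\Phi\in\mathcal F$ and write $A(s)=A^\Phi_{\sqrt{\sigma s}}$.

\smallskip
\noindent{\bf Step I. The energy controls the increments of $A(s)$.}

We have $M\partial_MA_M^\Phi=A_M^\Psi$ with $\Psi=-(t\Phi)'$. Also
\[
-(t\gamma^{(n)})'=\gamma^{(n+2)}+n\gamma^{(n)}\quad(n\ge0),
\qquad -\big(t(\gamma-\tfrac12\gamma'')\big)'=-\tfrac12\gamma^{(4)}.
\]
So $\Psi$ is a linear combination of derivatives of $\gamma$ of order at least $3$. Integrate the bound of Lemma \ref{scale} against $ds/s$, and apply Lemma \ref{energy}(1). For every test function $f_3$ and all $0<s_0<s_1$, we obtain
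\begin{equation}\label{incr}
\Big|\int_Xf_3\,\big(A(s_1)-A(s_0)\big)\,d\mu\Big|\le C_\Phi\big(\En(s_0,f_3)-\En(s_1,f_3)\big).
\end{equation}

\smallskip
\noindent{\bf Step II. $A(s)$ converges almost everywhere as $s\to\infty$.}

Suppose not. As $A(s)$ is bounded, there are $\ell<\ell'$ for which the set
\[
Y=\{\liminf_{s\to\infty}A(s)<\ell,\ \limsup_{s\to\infty}A(s)>\ell'\}
\]
has positive measure. Let $K\in\N$. Since $A(s)(x)$ is continuous in $s$, a sufficiently long and fine grid $0<s_0<\dots<s_m$ has the following property. For all $x$ in a set $Y'$ of measure at least $\mu(Y)/2$, the sequence $A(s_0)(x),\dots,A(s_m)(x)$ makes at least $K$ upcrossings from below $\ell$ to above $\ell'$.

Let $h_i(x)=1$ if $x\in Y'$ and the step from $s_{i-1}$ to $s_i$ is part of one of the first $K$ upcrossings. Let $h_i(x)=0$ otherwise. Then
\[
\sum_{i=1}^mh_i\big(A(s_i)-A(s_{i-1})\big)\ge K(\ell'-\ell)1_{Y'},\qquad\sum_{i=1}^{m-1}|h_{i+1}-h_i|\le2K .
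\]
Put $\ep=K^{-1/2}$. Apply \eqref{incr} on $[s_{i-1},s_i]$ with $f_3=\ep h_i$, and sum over $i$. By $0\le\En\le C$ and Lemma \ref{energy}(2),
\begin{align*}
\tfrac12\sqrt K(\ell'-\ell)\mu(Y)
&\le C_\Phi\sum_{i=1}^m\big(\En(s_{i-1},\ep h_i)-\En(s_i,\ep h_i)\big)\\
&\le C_\Phi\Big(\En(s_0,\ep h_1)+\sum_{i=1}^{m-1}\big|\En(s_i,\ep h_{i+1})-\En(s_i,\ep h_i)\big|\Big)\\
&\le C_\Phi\,C\,(1+2\ep^2K)=3C_\Phi\,C.
\end{align*}
This is false for large $K$.

\smallskip
\noindent{\bf Step III. From $\mathcal F$ to $1_{[0,1]}$.}

We use Wiener's Tauberian argument. Since $\mathcal F$ is countable, for almost every $x$ the limit $\lim_{M\to\infty}A_M^\Phi(x)$ exists for all $\Phi\in\mathcal F$. Fix such an $x$. Because $|A_M^\Phi(x)|\le\norm\Phi_1$, the kernels $\Phi$ for which the limit exists form a closed subspace of $L^1(\R)$. It is therefore enough to show that $\mathcal F$ has dense span.

Suppose that $b\in L^\infty(\R)$ annihilates $\mathcal F$. The function $F(y)=\int b(t)\gamma(t+y)\,dt$ is real analytic, and $F^{(n)}(0)=0$ for all $n\ge3$. So $F$ is a polynomial. It is bounded, hence constant, and its value is $F(0)-\frac12F''(0)=0$. Thus $b=0$, and the span is dense by the Hahn--Banach theorem.

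Taking $\Phi=1_{[0,1]}$ proves Theorem \ref{DR}. This also completes the proofs of Theorems A and B. \hfill$\square$

\section{A question}\label{sec-q}

Proposition \ref{dec} allows any number of slow factors. Hence the version of Theorem A with $f_1(T^{a_1t}x)\cdots f_d(T^{a_dt}x)$ in place of the first two factors is equivalent to its special case $g=1$. The energy of Section \ref{sec-DR} is adapted to linear phases, whereas quadratic phases also matter when $d=3$.

\begin{ques}
Is there a monotone energy that plays the role of $\En$ for the averages $\frac1M\int_0^Mf_1(T^tx)f_2(T^{2t}x)f_3(T^{3t}x)\,dt$?
\end{ques}

\end{document}
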